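\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathit{Rev}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\sw}{\mathit{sw}}

\title{Private values, hidden quality factors, and the exact efficiency\\ of large generalized second price auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Generalized Second Price (GSP) auction has an efficient equilibrium under full information. Under uncertainty, Caragiannis et al.\ (JET, 2015) bound its price of anarchy by $2.927$. Their bound does not distinguish between uncertainty about competitors' values and uncertainty about one's own quality factor. We show that, for independent advertisers, the two have very different effects.

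If each advertiser knows her own quality factor, then every Bayes-Nash equilibrium loses at most six times the welfare that the top slot alone can generate. This holds for arbitrary asymmetric priors, arbitrary click-through-rates and any number of advertisers, and overbidding is allowed. In particular, GSP becomes fully efficient as the importance of a single slot vanishes. Its revenue then satisfies a VCG lower bound as well.

If each advertiser knows her quality factor only up to a factor $\kappa$, then in the same limit the guaranteed fraction of the optimal welfare is exactly
\[
\rho(\kappa)=1-\left(1-\tfrac1\kappa\right)e^{-(1-1/\kappa)}.
\]
The matching examples have publicly known values, and the loss occurs in all of their equilibria. Thus the price of anarchy and the price of stability both converge to $1/\rho(\kappa)$.
\end{abstract}

\section{Introduction}

In a sponsored search auction, advertisers compete for a list of slots of decreasing visibility. The Generalized Second Price (GSP) auction scales each bid by a quality factor, ranks the scaled bids, and charges each advertiser the least she could have bid to keep her slot. Edelman et al.~\cite{EOS} and Varian~\cite{Varian} showed that, with full information, GSP has an equilibrium with the allocation and payments of the VCG mechanism. This is the standard justification for the auction, and it does not survive uncertainty: Gomes and Sweeney~\cite{GS} showed that an efficient equilibrium may fail to exist even for identically distributed values.

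Caragiannis et al.~\cite{CKK} therefore asked what GSP guarantees under uncertainty. They proved that every Bayes-Nash equilibrium without overbidding obtains a $1/2.927$ fraction of the optimal welfare. This leaves room for two very different situations. The efficiency of GSP could be essentially intact, or a constant fraction of the welfare could really be lost, whichever equilibrium is played. We show that both happen, and we identify the parameter that decides between them.

\paragraph{Two kinds of uncertainty.}
An advertiser does not know her competitors' values. She may also not know her own quality factor, which the search engine computes after she has bid~\cite{AN}. We measure the second kind of uncertainty by a number $\kappa\ge1$: given her information, her quality factor lies in an interval whose endpoints have ratio $\kappa$. The case $\kappa=1$ contains the classical model of independent private values, and also mixed Nash equilibria under full information.

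\paragraph{The importance of one slot.}
The known inefficient equilibria of GSP involve two or three slots~\cite{CKK}. To separate such effects from losses that grow with the market, we call the click-through-rates \emph{$\eps$-flat} if deleting the top slot never reduces the optimal welfare by more than an $\eps$ fraction. For example, $k$ equal slots are $\frac1k$-flat, and rates that fall by at most an $\eps$ fraction from each slot to the next are $\eps$-flat. The condition says nothing about the advertisers.

\subsection{Our results}

Advertisers are independent of one another, with arbitrary and possibly different distributions. We do not assume that they avoid overbidding.

\begin{itemize}
\item \emph{Private values cost a constant number of slots.} For $\kappa=1$ and any click-through-rates, every Bayes-Nash equilibrium satisfies
\[
SW\ \ge\ OPT-6\,\alpha_1\,\E[\max_i\gamma_iv_i],
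\]
where $\alpha_1$ is the click-through-rate of the top slot and $\gamma_iv_i$ is the quality-adjusted value of advertiser $i$. For $\eps$-flat rates we also have $SW\ge(1-20\eps)OPT$. Both losses are optimal up to the constants.

\item \emph{Hidden quality factors cost a constant fraction, which we determine.} Let $\rho(\kappa)=1-de^{-d}$, where $d=1-1/\kappa$. For $\eps$-flat rates, every equilibrium has $SW\ge(1-7\sqrt\eps)\rho(\kappa)OPT$. Conversely, there are arbitrarily flat instances with known values in which equilibria exist and none obtains more than $(\rho(\kappa)+o(1))OPT$. For instance, $\rho(1.1)\approx0.917$ and $\rho(2)\approx0.697$. No theory of equilibrium selection can avoid this loss.

\item \emph{Revenue.} For $\kappa=1$, every equilibrium earns at least the VCG revenue of a slightly thinner market, up to an error of order $\sqrt\eps\cdot OPT$ for any fixed amount of thinning.
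\end{itemize}

The first and third results are an approximate version of the theorem of~\cite{EOS,Varian} for private values, valid for all equilibria. The second shows that the obstacle to extending that theorem further is the advertisers' ignorance of their own quality factors.

These results have limits. For a few slots with steeply falling rates, our upper bounds do not improve on $2.927$. They also use independence of the bids, so they do not cover correlated values or no-regret learning, both of which are covered in~\cite{CKK}.

\subsection{Related work}

Lahaie~\cite{Lahaie} bounded the inefficiency of pure equilibria of GSP in terms of the decay of the click-through-rates. Paes Leme and Tardos~\cite{PLT} gave the first bounds that are independent of the rates, including a Bayesian one. These were improved in~\cite{LPL,CKK}. The best published lower bound for advertisers who never overbid is $1.259$, from a pure equilibrium~\cite{CKK}; see~\cite{KST} for a recent account. Lucier et al.~\cite{LPT} compare the revenue of GSP and VCG under full information, and prove Bayesian guarantees using reserve prices. Deng et al.~\cite{Deng} relate efficiency to the decay of the rates when bidders are value maximizers.

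The closest work in spirit concerns large markets. Swinkels~\cite{Swinkels} proved asymptotic efficiency for auctions of identical units. Feldman et al.~\cite{FILRS} obtained a rate of $1/\sqrt n$ for simultaneous uniform price auctions with bounded values and random participation. Hartline et al.~\cite{HSV} study first-price auctions as the number of units grows. Olszewski and Siegel~\cite{OS} showed that contests with many different prizes are approximated by a single-agent mechanism, and we share their idea of comparing all bidders with one common menu. Our bounds hold in every finite market and need no regularity or boundedness of the priors. For a single item sold at first price, independence was used to improve on smoothness bounds in~\cite{HTW,JL}.

We borrow several tools. From~\cite{LPL,CKK} we take the random deviation with density $1/(1-q)$, and from~\cite{CKK} the observation that the payment for one slot covers the price of the next. Our lower bound adapts the equal-utility distribution of the tight example for first-price auctions with correlated values (see~\cite{RST}). The existence proof in Appendix~\ref{app:exist} follows the approach of Jackson and Swinkels~\cite{JS}.

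\section{Model and Equilibrium Concepts}

There are $n$ advertisers. The slots have click-through-rates $\alpha_1\ge\alpha_2\ge\dots\ge0$, with $\alpha_1>0$. We treat $\alpha$ as an infinite sequence, although only its first $n$ terms affect the game. Advertiser $i$ has a value $v_i\ge0$ per click and a quality factor $\gamma_i>0$, and in slot $j$ she receives $\alpha_j\gamma_i$ clicks. If she bids $b_i\ge0$, her \emph{effective value} is $\theta_i=\gamma_iv_i$ and her \emph{effective bid} is $\beta_i=\gamma_ib_i$.

GSP assigns slots in decreasing order of effective bids. We write $\sigma(i)$ for the slot of $i$, and $\beta_{(j)}$ for the $j$th highest effective bid, with $\beta_{(n+1)}=0$. The occupant of slot $j$ pays $\alpha_j\beta_{(j+1)}$ in total, so her price per click is at most her bid. The utility $u_i$ is $\alpha_{\sigma(i)}\theta_i$ minus the payment. Ties are broken by independent atomless random labels $\omega_i$, unknown to the advertisers. This includes uniformly random tie-breaking and any fixed priority order.

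\subsection{Bayesian setting}

Advertiser $i$ observes a signal $s_i$, which determines $v_i$ and may carry information about $\gamma_i$. The pairs $(s_i,\gamma_i)$ are independent across advertisers, and $\E[\theta_i]<\infty$. A strategy maps the signal to a possibly random bid. In a \emph{Bayes-Nash equilibrium}, each advertiser maximizes her expected utility given her signal.

\begin{defn}
The quality factors are \emph{$\kappa$-accurate} if there are $g_i=g_i(s_i)>0$ with $g_i\le\gamma_i\le\kappa g_i$ almost surely.
\end{defn}

For nonnegative random variables $x=(x_1,\dots,x_n)$ with order statistics $x_{(1)}\ge\dots\ge x_{(n)}$, let
\[
SW(x)=\E\sum_i\alpha_{\sigma(i)}x_i,\qquad OPT(x)=\E\sum_j\alpha_jx_{(j)}.
\]
We abbreviate $SW=SW(\theta)$ and $OPT=OPT(\theta)$. With $\Rev$ denoting the expected total payment, $SW=\sum_i\E[u_i]+\Rev$. The \emph{price of anarchy} of a class of instances is the supremum of $OPT/SW$ over their equilibria. The \emph{price of stability} uses the best equilibrium of each instance that has one.

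\subsection{Flat click-through-rates}

Let $A(m)=\alpha_1+\dots+\alpha_m$, with $A(0)=0$. We interpolate linearly, so $A$ is nondecreasing and concave on $[0,\infty)$. With $S_w=\{i:x_i>w\}$, we have
\begin{equation}\label{eq:layers}
OPT(x)=\int_0^\infty\E[A(|S_w|)]\ud w,\qquad
SW(x)=\int_0^\infty\E\Big[\sum_{i\in S_w}\alpha_{\sigma(i)}\Big]\ud w.
\end{equation}

\begin{defn}
For $\eps>0$, the click-through-rates are \emph{$\eps$-flat} if $\alpha_1-\alpha_{m+1}\le\eps A(m)$ for all $m$.
\end{defn}

By \eqref{eq:layers}, this agrees with the description in the introduction. Every $\alpha$ is $1$-flat.

\section{The Price of Anarchy with Independent Advertisers}\label{sec:upper}

For $\kappa\ge1$, put $d=1-1/\kappa$ and $\rho=\rho(\kappa)=1-de^{-d}$. Note that $1/\kappa\le\rho\le1$.

\begin{theorem}\label{thm:upper}
Suppose that the quality factors are $\kappa$-accurate and the click-through-rates are $\eps$-flat. Every Bayes-Nash equilibrium of GSP satisfies
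\[
SW\ge(1-7\sqrt\eps)\,\rho(\kappa)\,OPT.
\]
If $\kappa=1$, it also satisfies
\[
SW\ge OPT-6\alpha_1\E[\max_i\theta_i]\qquad\text{and}\qquad SW\ge(1-20\eps)\,OPT.
\]
\end{theorem}

We begin with the full information case, which shows why the loss should be measured in slots.

\begin{claim}
In a pure Nash equilibrium under full information, $SW\ge\sum_j\alpha_{j+1}\theta_{(j)}$.
\end{claim}

\begin{proof}
The advertiser with the $j$th highest effective value can make an effective bid just above $\beta_{(j+1)}$. Her equilibrium utility is therefore at least $\alpha_{j+1}(\theta_{(j)}-\beta_{(j+1)})$. The payment for slot $j$ is at least $\alpha_{j+1}\beta_{(j+1)}$. Add these bounds over $j$.
\end{proof}

With private values, an advertiser cannot aim at a particular slot. She can aim at an expected rank, but near rank $k$ her actual rank may fluctuate by about $\sqrt k$. To avoid losing $\sqrt k$ slots, we compare the deviations with a weighted average of the optimal welfare and the equilibrium welfare. For this average the fluctuations cancel, up to a bounded number of slots.

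\subsection{A common menu}

Fix any independent bids, in equilibrium or not. Order the pairs $(\beta_i,\omega_i)$ as the auction does. Let $t_i$ be the expected number of pairs, in an independent copy of the whole profile, that rank above the realized pair $(\beta_i,\omega_i)$. Define the nonincreasing function
\[
\beta(t)=\inf\Big\{a\ge0:\sum_j\prob(\beta_j>a)\le t\Big\},\qquad t>0,
\]
which is finite and vanishes for $t\ge n$. The $t_i$ are independent. Since the labels are atomless, the probability integral transform gives
\begin{equation}\label{eq:uniform}
\sum_i\prob(t_i<t)=t\qquad\text{for }0\le t\le n.
\end{equation}
Almost surely the $t_i$ are distinct, slots are assigned in increasing order of $t_i$, and $\beta_i=\beta(t_i)$.

Let $N(t)=|\{j:t_j<t\}|$ and $N_{-i}(t)=|\{j\ne i:t_j<t\}|$. Fix an integer $r\ge2$ and define
\[
y(t)=\frac1r\sum_{h\in\{0,2,\dots,2r-2\}}\E\big[\alpha_{1+h+N(t)}\big],
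\qquad
U(a)=\sup_{t>0}\ (a-\beta(t))^+\,y(t).
\]
The function $y$ is nonincreasing, and $y(t)\le\E[\alpha_{1+N_{-i}(t)}]$ for every $i$. Hence any advertiser who makes an effective bid above $\beta(t)$ obtains an expected click-through-rate of at least $y(t)$. We may think of $U(a)$ as the utility of an agent with value $a$ who chooses from a menu that offers rate $y(t)$ at unit price $\beta(t)$.

Theorem~\ref{thm:upper} follows from two statements. The first is the only place where incentives enter.

\begin{lemma}\label{lem:dev}
In a Bayes-Nash equilibrium with $\kappa$-accurate quality factors, $\E[u_i]\ge\E[U(\rho\theta_i)]$ for every $i$.
\end{lemma}

\begin{prop}\label{prop:core}
Let $x_1,\dots,x_n$ be nonnegative and integrable, and let the pairs $(x_i,t_i)$ be independent across $i$. Then
\begin{align*}
r\Big(\sum_i\E[U(x_i)]+\Rev\Big)\ \ge\ {}&(r-1)\,OPT(x)+SW(x)\\
&-\min\big\{r(r+1)\alpha_1\E[\max_ix_i],\ 5r^2\eps\,OPT(x)\big\}.
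\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:dev}, $SW\ge\sum_i\E[U(\rho\theta_i)]+\Rev$. For $\kappa=1$, apply Proposition~\ref{prop:core} with $r=2$ and $x=\theta$. This gives
\[
2SW\ge OPT+SW-\min\{6\alpha_1\E[\max_i\theta_i],\ 20\eps\,OPT\},
\]
which is the second part of the theorem.

If $5\eps<1$, the choice $r=\lceil(5\eps)^{-1/2}\rceil$ has $1/r+5r\eps\le3\sqrt{5\eps}<7\sqrt\eps$. Dropping the term $SW(x)$ from the proposition, we obtain
\begin{equation}\label{eq:sqrt}
\sum_i\E[U(x_i)]+\Rev\ge(1-7\sqrt\eps)\,OPT(x).
\end{equation}
If $5\eps\ge1$, then \eqref{eq:sqrt} is trivial. Taking $x=\rho\theta$ proves the first part.
\end{proof}

\subsection{Bidding with a hidden quality factor}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
Fix the signal of $i$ and let $w=g_iv_i$, so that $w\le\theta_i\le\kappa w$. We may assume $w>0$. Given $\gamma_i$, a bid $qv_i$ with $q\in[0,1]$ has nonnegative utility. Its expected utility is at least $(1-q)\theta_iy(t)$ whenever $q\theta_i>\beta(t)$.

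Fix $\eta>0$. There is a $q^*\in[0,1]$ such that the bid $q^*v_i$ earns at least $(\theta_i/w)(U(w)-\eta)$ for every value of $\gamma_i$. Indeed, if $U(w)>0$, take a $t$ that nearly attains $U(w)$ and take $q^*$ slightly above $\beta(t)/w$. Otherwise take $q^*=0$.

Consider the random bid $qv_i$, where $q$ has an atom of mass $1/\kappa$ at $q^*$ and density $1/(1-q)$ on $[1/\kappa,\rho]$. For $\kappa>1$ the density has mass $\ln(d/(1-\rho))=d$, so this is a probability distribution. For $\kappa=1$ there is only the atom.

Fix $\gamma_i$ and any $t$ with $\beta(t)<\rho\theta_i$. The density contributes at least
\[
\int_{\max\{1/\kappa,\,\beta(t)/\theta_i\}}^{\rho}\theta_i\,y(t)\ud q
=\big(\rho\theta_i-\max\{\theta_i/\kappa,\beta(t)\}\big)\,y(t).
\]
If $\beta(t)<\theta_i/\kappa$, then, since $\theta_i\le\kappa w$, the atom contributes at least
\[
\frac{\theta_i}{\kappa w}\big((w-\beta(t))y(t)-\eta\big)\ge\Big(\frac{\theta_i}{\kappa}-\beta(t)\Big)y(t)-\eta.
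\]
In either case the total is at least $(\rho\theta_i-\beta(t))y(t)-\eta$. Thus the deviation earns at least $U(\rho\theta_i)-\eta$ for every $\gamma_i$. Take expectations, use the equilibrium condition, and let $\eta\to0$.
\end{proof}

\subsection{From the menu to the welfare}

We now prove Proposition~\ref{prop:core}. Let $F(z)=\int_0^zy(t)\ud t$. Let $t_0$ be the least solution of $F(t_0)=\alpha_1$, and put
\[
H(z)=\int_{t_0}^{t_0+z}y(t)\ud t.
\]
If there is no solution, put $H\equiv0$. In both cases $H(z)\ge\max\{F(z)-\alpha_1,0\}$. The first step shows that the revenue pays for the whole menu, except for its best $\alpha_1$ clicks.

\begin{lemma}\label{lem:menu}
Let $z(w)=\sum_i\prob(x_i>w)$. Then $\sum_i\E[U(x_i)]+\Rev\ge\int_0^\infty H(z(w))\ud w$.
\end{lemma}

\begin{proof}
We may assume that $t_0$ exists. We first show that
\begin{equation}\label{eq:rev}
\Rev\ge\int_{t_0}^\infty\beta(t)y(t)\ud t.
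\end{equation}
This is trivial if $t_0\ge n$. Otherwise let $\hat\beta(t)=\beta(\max\{t,t_0\})$, which is at most both $\beta(t)$ and $\beta(t_0)$. The total payment is at least
\[
\sum_{j\ge2}\alpha_j\beta_{(j)}\ \ge\ \sum_i\alpha_{\sigma(i)}\hat\beta(t_i)-\alpha_1\beta(t_0).
\]
By independence, $\E[\alpha_{\sigma(i)}\mid t_i]\ge y(t_i)$. Using \eqref{eq:uniform},
\[
\Rev\ge\int_0^n\hat\beta(t)y(t)\ud t-\alpha_1\beta(t_0)
=\beta(t_0)(F(t_0)-\alpha_1)+\int_{t_0}^n\beta(t)y(t)\ud t,
\]
which is \eqref{eq:rev}.

Let $x^*$ be the nonincreasing function on $(0,n)$ for which $\{t:x^*(t)>w\}$ has length $z(w)$ for all $w\ge0$. Then
\begin{align*}
\sum_i\E[U(x_i)]=\int_0^nU(x^*(t))\ud t
&\ge\int_0^n\big(x^*(t)-\beta(t_0+t)\big)\,y(t_0+t)\ud t\\
&\ge\int_0^\infty H(z(w))\ud w-\int_{t_0}^\infty\beta(t)y(t)\ud t.
\end{align*}
Adding \eqref{eq:rev} completes the proof.
\end{proof}

Next we fix one level $w$ and write $S=S_w$. The pairs $(\one{i\in S},t_i)$ are independent across $i$. Put
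\[
z=\E|S|,\qquad M=N(z),\qquad\opt=\E[A(|S|)],\qquad\sw=\E\Big[\sum_{i\in S}\alpha_{\sigma(i)}\Big].
\]
By \eqref{eq:uniform}, $\E[M]=z$. Also $t_i<z$ exactly when $\sigma(i)\le M$. The following inequality is the heart of the proof.

\begin{lemma}\label{lem:layer}
We have $rF(z)\ge(r-1)\,\opt+\sw-\E[D]$, where $D=\min\{r^2,r|S|\}\,(\alpha_1-\alpha_{M+2r})$.
\end{lemma}

\begin{proof}
With the joint distribution of $S$ and the $t_i$ fixed, both sides are linear in $\alpha$. So it suffices to consider $k$ slots of rate $1$ followed by slots of rate $0$. If $k=\infty$, both sides equal $rz$. Let $k$ be finite, and put
\[
o=\min\{|S|,k\},\qquad a=|\{i\in S:\sigma(i)\le k\}|\le o.
\]
Here $ry=\sum_jy_j$, where $y_j(t)=\prob(N(t)\le j)$ and $j$ ranges over $k-1,k-3,\dots,k-2r+1$.

Fix $j$. By \eqref{eq:uniform} and $\E|S|=\E[M]$,
\[
\int_0^zy_j(t)\ud t=\sum_i\E\Big[y_j(t_i)\one{t_i<z}+y_j(z)\big(\one{i\in S}-\one{t_i<z}\big)\Big].
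\]
Condition on $(\one{i\in S},t_i)$, which is independent of the process $N_{-i}$. Recall that $N_{-i}\le N\le N_{-i}+1$ and $\sigma(i)=1+N_{-i}(t_i)$. We bound the $i$th bracket by a conditional probability.
\begin{itemize}
\item If $i\in S$ and $t_i<z$, it equals $y_j(t_i)$, which is at least the probability that $\sigma(i)\le j$.
\item If $i\in S$ and $t_i\ge z$, it equals $y_j(z)$. Here $M=N_{-i}(z)$, so this is at least the probability that $M\le j-1$.
\item If $i\notin S$ and $t_i<z$, it equals $y_j(t_i)-y_j(z)$. For $t<z$,
\[
y_j(t)-y_j(z)=\prob\big(N(t)\le j<N(z)\big)\ge\prob\big(N_{-i}(t)\le j-1,\ N_{-i}(z)\ge j+1\big).
\]
Here $M=N_{-i}(z)+1$, so the bracket is at least the probability that $\sigma(i)\le j$ and $M\ge j+2$.
\end{itemize}
In the remaining case the bracket is $0$. Hence $\int_0^zy_j\ge\E[X_j]$, where $X_j$ counts the advertisers for whom one of these three events occurs. Reading off the count in each range of $M$ gives
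\[
X_j=\begin{cases}
|S|&\text{if }M\le j-1,\\
|\{i\in S:\sigma(i)\le j\}|&\text{if }M\in\{j,j+1\},\\
\max\{j,0\}&\text{if }M\ge j+2.
\end{cases}
\]
So $X_j\ge o-(k-j)$ in the first and third cases, and $X_j\ge a-(k-j)$ in the second.

The sets $\{j,j+1\}$ are disjoint, so the second case occurs for at most one $j$. Since $\sum_j(k-j)=1+3+\dots+(2r-1)=r^2$, we get
\[
\sum_jX_j\ge(r-1)o+a-r^2.
\]
We may replace $r^2$ by $r|S|$, because $X_j\ge0$. If $M\le k-2r$, we may replace it by $0$, because then every $X_j$ equals $|S|$. As $\alpha_1-\alpha_{M+2r}=\one{M>k-2r}$, this proves $\sum_jX_j\ge(r-1)o+a-D$. Take expectations.
\end{proof}

It remains to estimate $\E[D]$ and the difference between $F$ and $H$. We do this in Appendix~\ref{app:estimates}, with the following outcome.

\begin{lemma}\label{lem:estimates}
We have $(r-1)\,\opt+\sw-rH(z)\le\min\{r(r+1)\alpha_1\prob(S\ne\emptyset),\ 5r^2\eps\,\opt\}$.
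\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Integrate Lemma~\ref{lem:estimates} over $w$, using \eqref{eq:layers} and $\int_0^\infty\prob(S_w\ne\emptyset)\ud w=\E[\max_ix_i]$. Then apply Lemma~\ref{lem:menu}.
\end{proof}

\begin{remark}[Approximate equilibria]
Suppose that the advertisers' expected gains from best responding sum to $R$. Then $SW+R\ge\sum_i\E[U(\rho\theta_i)]+\Rev$. For $\kappa=1$ the loss is therefore at most $6\alpha_1\E[\max_i\theta_i]+2R$.
\end{remark}

\begin{remark}[Correlated quality factors]
Suppose that only the signals are independent, while the $\gamma_i\in[g_i,\kappa g_i]$ are arbitrarily correlated with them and with each other. Build the menu from the independent quantities $g_ib_i$. The true revenue is at least the revenue computed from these. Bidding just above $\kappa\beta(t)/g_i$ shows that $\E[u_i]\ge\E[U(g_iv_i/\kappa)]$. Since $g_iv_i/\kappa\ge\theta_i/\kappa^2$, inequality \eqref{eq:sqrt} gives $SW\ge(1-7\sqrt\eps)\,OPT/\kappa^2$.
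\end{remark}

\section{Lower Bounds and the Price of Stability}

\begin{theorem}\label{thm:lower}
For every $\kappa>1$ and $\eps,\zeta>0$, there is an instance with $\eps$-flat click-through-rates, publicly known values, and independent $\kappa$-accurate quality factors such that
\begin{enumerate}
\item[(i)] there is an equilibrium in which nobody overbids, and
\item[(ii)] every equilibrium has $SW\le(\rho(\kappa)+\zeta)\,OPT$.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:upper}, this shows that for every $\kappa\ge1$ the price of anarchy and the price of stability both tend to $1/\rho(\kappa)$ as $\eps\to0$.

The instance has a few good slots and many poor ones. Some advertisers occasionally receive a high quality factor, and should then have a good slot. To win it they must bid high all the time, which raises what they pay in the poor slots. We choose the distribution so that this is just unprofitable.

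\begin{proof}
Fix $\eta\in(0,1/3)$ with $\kappa'=(1-\eta)\kappa>1$, and let $\rho'=\rho(\kappa')$. Define $W(b)=0$ for $b<1/\kappa'$, $W(b)=b/(1-b)$ for $1/\kappa'\le b\le\rho'$, and $W(b)=W(\rho')$ for $b>\rho'$. Then
\begin{equation}\label{eq:W}
(1-b)W(b)\le b\qquad\text{for }0\le b\le1.
\end{equation}
Let $\nu$ be the finite measure on $[1/\rho',\kappa']$ with $\int x\,\one{xb\ge1}\ud\nu(x)=W(b)$ for all $b$. Its total mass is
\[
|\nu|=\int b\ud W(b)=\rho'W(\rho')-\int_{1/\kappa'}^{\rho'}W(b)\ud b.
\]
By the definition of $\rho'$, the last integral is $(1-1/\kappa')-(\rho'-1/\kappa')=1-\rho'$. Therefore
\begin{equation}\label{eq:nu}
1+|\nu|=\frac{\rho'}{1-\rho'},\qquad1+\int x\ud\nu(x)=\frac1{1-\rho'}.
\end{equation}

\paragraph{The instance.}
Let $K$ be large, and set
\[
c=K^{-1/2},\qquad\pi=(1-\eta)c|\nu|,\qquad k=\lceil\pi K\rceil,\qquad m=\lceil K^{3/4}\rceil.
\]
Asymptotic notation refers to $K\to\infty$ with $\eta$ fixed. Note that $k=\Theta(cK)=\Theta(\sqrt K)$. There are $k$ \emph{good} slots of rate $1$, and all other slots have rate $c$. These rates are $\frac1k$-flat. There are two groups of advertisers.
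\begin{itemize}
\item $K$ \emph{volatile} advertisers have value $1$ and $\gamma_i=J_i\Gamma_i$. With probability $1-\pi$ we have $\Gamma_i=1$, and otherwise $\Gamma_i$ is drawn from $\nu/|\nu|$.
\item $m$ \emph{steady} advertisers have value $1+3\eta$ and $\gamma_i=J_i$.
\end{itemize}
Each $J_i$ is uniform on $[1-\eta,1]$. All these variables are independent, and nobody observes them before bidding. Every $\gamma_i$ lies in $[1-\eta,\kappa']$, so the quality factors are $\kappa$-accurate. Part (i) is proved in Appendix~\ref{app:exist}. For part (ii), fix any equilibrium.

\paragraph{Step 1: good slots are expensive.}
Let $B$ be the event that fewer than $k$ effective bids are at least $1$. A steady advertiser who deviates to $1+2\eta$ has an effective bid of at least $1$. She never loses money, and on $B$ she wins a good slot and earns at least $\eta(1-\eta)$. The equilibrium utilities of the steady advertisers sum to at most $2(k+mc)$. Hence $m\eta(1-\eta)\prob(B)\le2(k+mc)$, and $\prob(B)=o(1)$.

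\paragraph{Step 2: volatile advertisers rarely compete for them.}
For volatile $i$, let $\tilde b_i=\min\{b_i,1\}$ and $Z_i=\one{\Gamma_i>1,\ \Gamma_i\tilde b_i\ge1}$. Sums in this step are over volatile advertisers.

Cap all effective bids at $\kappa$. The gaps between consecutive capped bids add up to at most $\kappa$, and the capped bid of $i$ is at least $\gamma_i\tilde b_i$. So the volatile advertisers together pay at least $\sum_i\alpha_{\sigma(i)}\gamma_i\tilde b_i-\kappa$.

Outside $B$, the occupant of a good slot has $\beta_i\ge1$. If she is volatile, then either $Z_i=1$, or $\Gamma_i=1$ and $\tilde b_i=1$. Therefore
\[
\sum_iu_i\le\kappa+\kappa k\,\one{B}+\sum_i\gamma_i(1-\tilde b_i)(c+Z_i).
\]
The bid $b_i$ is independent of $(J_i,\Gamma_i)$, so \eqref{eq:W} gives
\[
\E[\gamma_i(1-\tilde b_i)Z_i\mid b_i]=\E[J_i]\,(1-\eta)c\,(1-\tilde b_i)W(\tilde b_i)\le\E[J_i]\,(1-\eta)c\,\tilde b_i.
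\]
Bidding $0$ earns at least $c\,\E[\gamma_i]$, and $\E[\gamma_i]\ge\E[J_i]\ge1-\eta$. Combining these facts,
\[
0\le\sum_i\big(\E[u_i]-c\,\E[\gamma_i]\big)\le\kappa+\kappa k\,\prob(B)-\eta(1-\eta)\,c\sum_i\E[\tilde b_i].
\]
Thus $c\sum_i\E[\tilde b_i]=o(k)$. Since $\E[Z_i]\le\pi\,\prob(\tilde b_i\ge1/\kappa')\le\pi\kappa'\,\E[\tilde b_i]$ and $\pi=O(c)$, we conclude that $\sum_i\E[Z_i]=o(k)$.

\paragraph{Step 3: welfare.}
The welfare is at most $c$ times the sum of all effective values, plus the effective values in the good slots. The first part has expectation at most $cK+o(k)$. Outside $B$, each occupant of a good slot has $\theta_i\le1+3\eta$ or $Z_i=1$. Effective values are bounded, so Steps 1 and 2 give
\[
SW\le cK+(1+3\eta)k+o(k)\le(1+3\eta)(1+|\nu|)\,cK+o(k).
\]
The number $X$ of advertisers with $\Gamma_i>1$ is binomial with mean at most $k$, so $\E[(X-k)^+]\le\sqrt k$. Giving good slots to $\min\{X,k\}$ of them shows that
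\[
OPT\ge(1-\eta)^2\Big(1+\int x\ud\nu(x)\Big)cK-o(k).
\]
By \eqref{eq:nu}, $SW/OPT\le\rho'(1+3\eta)/(1-\eta)^2+o(1)$, uniformly over equilibria. Choose $\eta$ small and then $K$ large.
\end{proof}

\begin{remark}[The bounds for $\kappa=1$]
These have the right order, by a variant of the two-slot example in~\cite{CKK}. Let $\alpha=(1,\delta,\delta,\dots)$, which is $(1-\delta)$-flat, and let all $\gamma_i=1$. One advertiser has value $1-\delta$ and bids it. The other $n-1\ge1$ advertisers have value $1$ and bid $0$. They earn $\delta$, and would earn $\delta$ in the top slot, so this is an equilibrium. It loses $\delta(1-\delta)$.

For $\delta=1/2$ the loss is $\frac14\alpha_1\max_i\theta_i$, for every $n$. For $n=2$ and $\delta=1-\eps\ge1/2$, it is at least $0.4\,\eps\,OPT$. If the first advertiser has value $0$ and keeps her bid, the loss is $1-\delta$. So when overbidding is allowed, the constant $6$ cannot be replaced by anything below $1$.
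\end{remark}

\section{Revenue}

For $p\in(0,1)$, let $VCG_p$ be the expected revenue of the truthful VCG mechanism when each advertiser takes part independently with probability $p$.

\begin{theorem}
If $\kappa=1$ and the click-through-rates are $\eps$-flat, then every Bayes-Nash equilibrium of GSP satisfies, for every $p\in(0,1)$,
\[
\Rev\ge VCG_p-\frac{7\sqrt\eps}{1-p}\,OPT.
\]
\end{theorem}

\begin{proof}
Let $P$ contain each advertiser independently with probability $p$. Put $x_i=\theta_i\one{i\in P}$ and $OPT_p=OPT(x)$. Since $U(0)=0$, Lemma~\ref{lem:dev} gives
\[
\sum_i\E[U(x_i)]\le p\sum_i\E[u_i]\le p\,(OPT-\Rev).
\]
With \eqref{eq:sqrt}, this yields
\begin{equation}\label{eq:thin}
(1-p)\Rev\ge OPT_p-p\,OPT-7\sqrt\eps\,OPT.
\end{equation}
Let $V(Q)=\int_0^\infty A(|\{i\in Q:\theta_i>w\}|)\ud w$ be the optimal welfare of a set $Q$ of advertisers. It is submodular, because $A$ is concave. The VCG utility of $i\in P$ is $V(P)-V(P\setminus\{i\})$. Hence
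\begin{align*}
OPT-OPT_p&\le\E\sum_{i\notin P}\big(V(P\cup\{i\})-V(P)\big)\\
&=\frac{1-p}p\,\E\sum_{i\in P}\big(V(P)-V(P\setminus\{i\})\big)=\frac{1-p}p\,(OPT_p-VCG_p).
\end{align*}
This rearranges to $OPT_p-p\,OPT\ge(1-p)VCG_p$. Substitute into \eqref{eq:thin}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AN} S. Athey and D. Nekipelov. A structural model of sponsored search advertising auctions. Ad Auctions Workshop, 2010.
\bibitem{CKK} I. Caragiannis, C. Kaklamanis, P. Kanellopoulos, M. Kyropoulou, B. Lucier, R. Paes Leme, and \'E. Tardos. Bounding the inefficiency of outcomes in generalized second price auctions. \emph{J. Economic Theory}, 156, 2015. arXiv:1201.6429.
\bibitem{Deng} Y. Deng, M. Mahdian, J. Mao, V. Mirrokni, H. Zhang, and S. Zuo. Efficiency of the generalized second-price auction for value maximizers. arXiv:2310.03105.
\bibitem{EOS} B. Edelman, M. Ostrovsky, and M. Schwarz. Internet advertising and the generalized second-price auction. \emph{American Economic Review}, 97, 2007.
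\bibitem{FILRS} M. Feldman, N. Immorlica, B. Lucier, T. Roughgarden, and V. Syrgkanis. The price of anarchy in large games. STOC, 2016.
\bibitem{Glicksberg} I. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. AMS}, 3, 1952.
\bibitem{GS} R. Gomes and K. Sweeney. Bayes-Nash equilibria of the generalized second-price auction. \emph{Games and Economic Behavior}, 86, 2014.
\bibitem{HSV} J. Hartline, A. Shah, and M. vonAllmen. Robust analysis of first-price auctions with large supply. arXiv:2611.10294.
\bibitem{HTW} D. Hoy, S. Taggart, and Z. Wang. A tighter welfare guarantee for first-price auctions. STOC, 2018.
\bibitem{JS} M. Jackson and J. Swinkels. Existence of equilibrium in single and double private value auctions. \emph{Econometrica}, 73, 2005.
\bibitem{JL} Y. Jin and P. Lu. First price auction is $1-1/e^2$ efficient. FOCS, 2022.
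\bibitem{KST} T. Kroll, G. Sch\"afer, and A. Tsikiridis. Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532.
\bibitem{Lahaie} S. Lahaie. An analysis of alternative slot auction designs for sponsored search. EC, 2006.
\bibitem{LPL} B. Lucier and R. Paes Leme. GSP auctions with correlated types. EC, 2011.
\bibitem{LPT} B. Lucier, R. Paes Leme, and \'E. Tardos. On revenue in the generalized second price auction. WWW, 2012.
\bibitem{OS} W. Olszewski and R. Siegel. Large contests. \emph{Econometrica}, 84, 2016.
\bibitem{PLT} R. Paes Leme and \'E. Tardos. Pure and Bayes-Nash price of anarchy for generalized second price auction. FOCS, 2010.
\bibitem{RST} T. Roughgarden, V. Syrgkanis, and \'E. Tardos. The price of anarchy in auctions. \emph{J. Artificial Intelligence Research}, 59, 2017.
\bibitem{Swinkels} J. Swinkels. Efficiency of large private value auctions. \emph{Econometrica}, 69, 2001.
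\bibitem{Varian} H. Varian. Position auctions. \emph{International J. Industrial Organization}, 25, 2007.
\bibitem{Yan} Q. Yan. Mechanism design via correlation gap. SODA, 2011.
\end{thebibliography}

\appendix

\section{Estimates for a Single Level}\label{app:estimates}

We prove Lemma~\ref{lem:estimates}. Write $L=(r-1)\,\opt+\sw-rH(z)$ and $q_i=\prob(i\in S)$. Since $\sw\le\opt\le\alpha_1z$ and $H\ge0$, we always have $L\le r\,\opt\le r\alpha_1z$. By Lemma~\ref{lem:layer},
\begin{equation}\label{eq:L}
L\le\E[D]+r\big(F(z)-H(z)\big).
\end{equation}

\paragraph{The additive bound.}
Let $P_\ell=\prob(|S|=\ell)$. If $z<1$, then $1-P_0\ge1-e^{-z}\ge z/2$, so $L\le2r\alpha_1(1-P_0)$.

If $z\ge1$, then $P_1\ge P_0$. This is clear if $P_0=0$, and otherwise $P_1=P_0\sum_iq_i/(1-q_i)\ge P_0z$. Using \eqref{eq:L}, $F(z)-H(z)\le\alpha_1$ and $r^2-r\ge r$, we get
\[
L/\alpha_1\le r^2(1-P_0)-(r^2-r)P_1+r\le r^2(1-P_0)-rP_0+r=r(r+1)(1-P_0).
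\]

\paragraph{The multiplicative bound.}
If $\eps(r+1)>1/2$, then $5r\eps>1$ and $L\le r\,\opt$ suffices. So assume $\eps(r+1)\le1/2$. The shifts $h$ in the definition of $y$ have average $r-1$, and $\E[N(t)]\le t$. Flatness and Jensen's inequality give
\begin{equation}\label{eq:y}
\alpha_1-y(t)\le\eps A(t+r-1)\le\eps\alpha_1(t+r-1).
\end{equation}
In particular $y\ge\alpha_1/2$ on $[0,2]$, so $t_0$ exists and $t_0\le2$.

Suppose that $z\le3r$. By \eqref{eq:y}, $H(z)\ge z\,y(z+2)\ge\alpha_1z\,(1-\eps(4r+1))$. Together with $H\ge0$ and $\opt\le\alpha_1z$, this gives $H(z)\ge(1-\eps(4r+1))\,\opt$. Hence $L\le r(4r+1)\eps\,\opt\le5r^2\eps\,\opt$.

Suppose now that $z>3r$. Flatness and Jensen's inequality give $\E[D]\le r^2\eps A(z+2r-1)$. By \eqref{eq:y},
\[
F(z)-H(z)=\int_0^{t_0}\big(y(t)-y(t+z)\big)\ud t\le2\big(\alpha_1-y(z+2)\big)\le2\eps A(z+r+1).
\]
Concavity gives $A(z+a)\le(1+\frac a{3r})A(z)$ for $a\ge0$. So \eqref{eq:L} yields
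\[
L\le\frac{5r^2+7r+2}3\,\eps A(z)\le3r^2\eps A(z),
\]
where we used $r\ge2$. Finally, $\opt\ge(1-1/e)A(z)$, by the standard correlation gap inequality (see~\cite{Yan}). Indeed, $A$ is a nonnegative combination of the identity and the functions $\min\{\cdot,k\}$, and
\[
\E[\min\{|S|,k\}]\ge k\,\E\big[1-(1-1/k)^{|S|}\big]=k\Big(1-\prod_i(1-q_i/k)\Big)\ge k(1-e^{-z/k})\ge(1-1/e)\min\{z,k\}.
\]
As $3e/(e-1)<5$, the lemma follows. \qed

\section{Existence of an Equilibrium}\label{app:exist}

We prove part (i) of Theorem~\ref{thm:lower}. Glicksberg's theorem~\cite{Glicksberg} states that a game with finitely many players, compact metric action sets and continuous payoffs has a mixed Nash equilibrium.

For $\tau\in(0,1)$, restrict advertiser $i$ to bids in $[\tau,v_i]$. The quality factors are independent and have densities, so ties between positive effective bids have probability zero. Expected payoffs are therefore continuous, and the restricted game has an equilibrium.

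Let $\tau\to0$ along a sequence for which the equilibrium bid distributions converge weakly. By Skorokhod's representation, we may assume that the bids $b_i^\tau$ converge almost surely to bids $b_i\in[0,v_i]$. We take these independent across advertisers and independent of the quality factors. We show that the limit is an equilibrium.

Let $u_i^\tau$ be the realized utility of $i$ under $b^\tau$. Let $u_i^+$ be her realized utility under $b$ if she wins all ties at zero. Almost surely, $u_i^\tau\to u_i^+$ when $b_i>0$, and $\limsup u_i^\tau\le u_i^+$ when $b_i=0$.

Let $V_i$ be the supremum of her expected utility against the limit strategies, over bids in $(0,v_i]$. Bidding zero and winning ties is the limit of small positive bids, so $\E[u_i^+]\le V_i$. Each fixed bid in $(0,v_i]$ is eventually allowed, and its payoff converges. The equilibrium condition then gives $\liminf\E[u_i^\tau]\ge V_i$. Since utilities are bounded, it follows that
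\[
\E[u_i^+]=V_i\qquad\text{and}\qquad\E|u_i^\tau-u_i^+|\to0.
\]

Consider the event that fewer than $k$ of the limit bids are positive. On this event, every advertiser with $b_i=0$ has $u_i^+=\theta_i$. But $n>k$, so for all small $\tau$ one of these advertisers is outside the good slots, and has $u_i^\tau\le c\theta_i$. Hence $\liminf\sum_i|u_i^\tau-u_i^+|\ge(1-c)(1-\eta)$ on this event, which must therefore have probability zero.

So, almost surely, a zero bid receives rate $c$ at price $0$, however ties are broken. The true expected utility of $i$ in the limit profile is thus $V_i$. No bid in $[0,v_i]$ earns more, and a bid above $v_i$ earns no more than the bid $v_i$. The limit profile is an equilibrium without overbidding. \qed

\end{document}
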